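# Limits of solvability of the elliptic Calogero–Moser models: integer couplings, Bethe ansatz, differentially transcendental energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum elliptic Calogero–Moser model is considered for an arbitrary reduced irreducible root system and arbitrary repulsive couplings $k_\alpha\ge 1$. It is shown that an energy level satisfies an algebraic differential equation in the elliptic modulus if and only if all $k_\alpha$ are integers. The same condition is necessary and sufficient for the level to be given by a finite Bethe ansatz. Except in the free case, no level is algebraic over the quasi-modular forms, so the quasi-exactly-solvable sectors do not extend to any bound state.

For the $N$-body model and the other simply-laced models at non-integer coupling, it is shown that the levels are differentially independent, up to the symmetry of the Dynkin diagram. The obstruction to solvability is the Stokes phenomenon of the two-body scattering phase. It is proportional to $\sin^2\pi k_\alpha$.

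---

Let $R$ be a reduced irreducible root system in an $n$-dimensional Euclidean space $V$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$ and highest root $\theta$. Its elliptic Calogero–Moser model [1] has the Hamiltonian

$$
\mathcal H=-\Delta+\sum_{\alpha>0}g_\alpha\,\wp(\alpha(x)\,|\,1,\tau),\qquad g_\alpha=k_\alpha(k_\alpha-1)|\alpha|^2,\qquad \tau\in i\mathbb R_{>0}, \tag{1}
$$

where $\alpha(x)=(\alpha,x)$ and the real couplings $k_\alpha\geq1$ are $W$-invariant. Put $\alpha_0(x)=1-\theta(x)$. We take the Friedrichs extension of (1) on the alcove $A=\{\alpha_j(x)>0,\ 0\le j\le n\}$. By Hardy's inequality its form domain is $H^1_0(A)$. For $R=A_{N-1}$ this is the problem of $N$ repelling particles on a ring, with the center of mass removed.

The resolvent is compact, and changing $\tau$ adds a bounded operator that depends analytically on $\tau$. Hence the eigenvalues, with multiplicities, are the values of functions $E(\tau)$ analytic on the whole imaginary half-axis [2, Ch. VII]. We call these functions *levels*.

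The rational and trigonometric limits of (1) are exactly solvable for all couplings. Three kinds of results are available in the elliptic case.

- For integer couplings there is a Bethe ansatz in theta functions, due to Hermite for $A_1$, to Felder and Varchenko for $A_n$ [3, 4], and to Chalykh, Etingof and Oblomkov in general [5].
- Sokolov and Turbiner [6] found a hidden algebra of the $A_2$ and $G_2$ models; see [7] for higher rank. At special couplings, $k=1+m/3$ for $A_2$, it gives finitely many formal eigenfunctions with a singular gauge factor. Their eigenvalues are algebraic over the modular forms.
- For general couplings the levels are known as infinite series [8, 9, 10].

This leaves the question whether the bound states at non-integer coupling have some finite description which has been overlooked. We prove that they do not.

A function is *differentially algebraic* if it satisfies a non-trivial polynomial differential equation. This class contains the elementary, elliptic, theta, modular, hypergeometric and Painlevé functions. It is closed under arithmetic operations, algebraic extensions, integration, composition and inversion. In particular it contains the field

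$$
\mathbb F=\mathbb C(\tau,q,G_2,G_4,G_6),\qquad q=e^{2\pi i\tau},
$$

where $G_j$ are the Eisenstein series with constant term $1$. Several functions are *differentially independent* if they and all their derivatives are algebraically independent. It makes no difference whether the coefficients of the relations are constants or differentially algebraic functions.

We say that a level admits a *finite Bethe ansatz* if there are countably many holomorphic equations $f_j(\tau,E,z_1,\dots,z_M)=0$, on a domain in $\mathbb C^{M+2}$, with the following properties.

1. The $f_j$ and all their partial derivatives generate a field of finite transcendence degree over $\mathbb C$.
2. For each $\tau$, only countably many values of $E$ occur among the solutions.
3. For uncountably many $\tau$, the value $E(\tau)$ occurs.

Property 1 holds for any finite system built from exponentials, logarithms and theta functions.

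**Theorem 1.** *For any level $E$ of (1) the following are equivalent:*

*(i) all $k_\alpha$ are integers;*

*(ii) $E$ admits a finite Bethe ansatz;*

*(iii) $E$ is differentially algebraic.*

*Moreover, $E$ is algebraic over $\mathbb F$ only if all $k_\alpha=1$.*

In Proposition 2 the levels will be labelled by dominant weights $\lambda$, according to their behavior as $\tau\to0$.

**Theorem 2.** *Let $R$ be of type $A$, $D$ or $E$, and let $k>1$ not be an integer. Then levels whose labels lie in distinct orbits of the automorphism group of the Dynkin diagram are differentially independent.*

The prototype of such statements is Hölder's theorem on the Gamma function [11]. For recent extensions see [12], and for an analogous result in lattice statistics see [13]. The levels obey no known functional equation in $\tau$, so we argue as follows. As $\tau\to0$ they are exponentially close to solutions of Sutherland's asymptotic Bethe equations [14]. We continue these solutions to $\tau\to i\infty$, where they have a Stokes phenomenon. It would produce infinitely many independent solutions of the linearization of any differential equation. This last idea comes from Écalle's alien calculus [15], although no result of that theory is needed.

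Let us put $\tau=2\pi is$ and $L=1/s$. Comparing poles and constant terms gives

$$
\wp(z|1,\tau)=\sum_{m\in\mathbb Z}\frac{L^2}{4\sinh^2\frac{L(z+m)}2}+\frac{L^2}{12}\,G_2(-1/\tau).
$$

So $\mathcal H$ differs by an element of $\mathbb F$ from

$$
K_L=-\Delta+\sum_{\beta\in\widehat R_+}\frac{g_\beta L^2}{4\sinh^2(L\beta(x)/2)} . \tag{2}
$$

Here $\widehat R_+$ is the set of affine roots $\alpha+m$ that are positive on $A$. We denote the levels of $K_L$ by $e$. Below, the positive constants $c,C$ do not depend on $L$.

The scattering phase $\varphi_\alpha$ is the odd real-analytic function defined by

$$
e^{i\varphi_\alpha(u)}=\frac{\Gamma(1-iu)\,\Gamma(k_\alpha+iu)}{\Gamma(1+iu)\,\Gamma(k_\alpha-iu)} .
$$

In terms of the digamma function, $\varphi_\alpha'=2\,\mathrm{Re}\,[\psi(k_\alpha+iu)-\psi(1+iu)]$. This is non-negative. Indeed, $\mathrm{Re}\,\psi'(\tfrac12+iu)=\pi^2/(2\cosh^2\pi u)$, so $\mathrm{Re}\,\psi'>0$ on $\mathrm{Re}\,z\ge\frac12$ by the minimum principle. As $u\to+\infty$ we have $\varphi_\alpha\to\pi(k_\alpha-1)$ and $\varphi'_\alpha=O(u^{-2})$.

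For a dominant weight $\lambda$ consider the equation for $v\in V$

$$
v-\sum_{\alpha>0}\varphi_\alpha(u_\alpha)\,\alpha=2\pi(\lambda+\rho),\qquad u_\alpha=s\,(v,\alpha^\vee). \tag{3}
$$

Here $\rho=\frac12\sum_{\alpha>0}\alpha$. We also put $a_\lambda=2\pi\lambda+\pi\sum_{\alpha>0}k_\alpha\alpha$. The left side of (3) is $W$-equivariant in $v$.

**Lemma 1.** *For small real $s$, equation (3) has exactly one real solution $v_\lambda(s)$, and it is holomorphic at $s=0$. For large $s>0$ it has exactly one solution $v^\infty_\lambda(s)$ in the dominant chamber, and $v_\lambda^\infty\to a_\lambda$. Every polynomial relation between $s$, finitely many $v_\lambda$ and their derivatives also holds for the $v_\lambda^\infty$.*

*Proof.* The functions $\varphi_\alpha$ and $\varphi_\alpha'$ are bounded. So the real solutions are uniformly bounded, and the first claim follows by contraction.

No real solution lies on a wall, because a reflection fixing $v$ would fix $\lambda+\rho$. Let $v$ be dominant and $s>0$. Pairing each root with its reflection in $\alpha_j$ and using the monotonicity of $\varphi_\alpha$, we get $(\sum\varphi_\alpha(u_\alpha)\alpha,\alpha_j^\vee)\ge0$. Hence $u_\alpha\ge2\pi s$, and $v\to a_\lambda$ as $s\to\infty$. Near $a_\lambda$ the contraction principle applies again.

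For the last claim we use the standard argument of analytic global continuation [16]. Take equations (3) for all the weights involved, in a conjugation-invariant complex neighborhood of $\{s>0,\ v_\lambda\text{ real}\}$. The arc of solutions with small $s$ lies on a unique irreducible analytic curve. Conjugation lifts to the normalization of this curve, and its fixed set is a one-dimensional manifold without boundary. Consider the component containing the arc.

On this component $s$ is a proper map to $(0,\infty)$, with only one point over each small $s$. So the component is a line whose other end goes to $s=\infty$. It stays in the dominant chamber, and therefore ends with the solutions $v_\lambda^\infty$. A polynomial differential relation is an identity between meromorphic functions on the normalization, so it persists. ∎

Let $\varepsilon_\lambda(s)=(v_\lambda,v_\lambda)$ be the Bethe energy. We now compare it with the true spectrum.

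**Proposition 2.** *The levels of $K_L$ can be labelled by the dominant weights so that $e_\lambda=\varepsilon_\lambda(1/L)+O(e^{-c_\lambda L})$ as $L\to\infty$, with $c_\lambda>0$.*

*Proof.* We construct approximate eigenfunctions near each vertex of $A$, glue them, and count eigenvalues.

*Local series.* For a proper subset $J\subset\{0,\dots,n\}$, let $R_J$ consist of the positive affine roots spanned by the $\alpha_l$, $l\in J$. Let $W_J$ be the finite group generated by their reflections. Keep in (2) only the terms with $\beta\in R_J$. The resulting operator has the eigenfunction

$$
\Phi_J(v;x)=e^{i(v,x)}\sum_{\gamma}c_\gamma\, e^{-L\gamma(x)},\qquad \gamma\in\sum_{l\in J}\mathbb Z_{\ge0}\,\alpha_l ,
$$

with eigenvalue $(v,v)$. Here $c_0=1$ and, with $\bar\gamma$ the gradient of $\gamma$,

$$
\big(|\bar\gamma|^2-2i(v,\bar\gamma)/L\big)\,c_\gamma=\sum_{\beta\in R_J}g_\beta\sum_{m\ge1}m\,c_{\gamma-m\beta}.
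$$

The coefficient $c_\gamma$ does not depend on $J$. Let $h$ be the height of $\gamma$. For real $v$, the factor on the left has modulus at least $ch^2$. Since $\sum_{m=1}^h m(h+1-m)^N\le h(h+1)^{N+1}/(N+1)$, induction gives

$$
|c_\gamma|\le(1+h)^N \tag{4}
$$

for some $N$ independent of $v$ and $L$.

We use the following theorem of Heckman and Opdam [17]. Suppose $J$ has $n$ elements, and let $x_J$ be the vertex fixed by $W_J$. Let $v$ be real and regular, and put

$$
\mathbf c(v)=\prod_{\beta\in R_J}\frac{\Gamma\big(i(v,\bar\beta^\vee)/L\big)}{\Gamma\big(k_\beta+i(v,\bar\beta^\vee)/L\big)} .
$$

Sum $\mathbf c(v')e^{-i(v',x_J)}\Phi_J(v';x)$ over the orbit of $v$ under the linear parts of $W_J$, and divide by $\prod_{\beta\in R_J}\sinh^{k_\beta}(L\beta/2)$. The result extends to a $W_J$-invariant holomorphic function on a tube $|\mathrm{Im}\,x|<c/L$, with $c$ depending only on $R$.

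*Vertex functions.* Take $v=v_\lambda(1/L)$. For $v'=wv$, $w\in W$, write $u'_\alpha=(v',\alpha^\vee)/L$ and put

$$
B(v')=\mathrm{sgn}(w)\exp\Big(-\frac i2\sum_{\alpha>0}\varphi_\alpha(u'_\alpha)\Big),\qquad \Psi_j=\sum_{v'\in Wv}B(v')\,\Phi_{J(j)}(v';x),
$$

where $J(j)$ is the complement of $\{j\}$. We claim that $B(v')e^{i(v',x_{J(j)})}$ is proportional to $\mathbf c(v')$ on each orbit of $W_{J(j)}$.

Under the reflection in $\bar\alpha_l$, the function $\mathbf c$ is multiplied by $-e^{i\varphi(u'_{\bar\alpha_l})}$. For $l\neq0$ the same is clear for our coefficient. For $l=0$ we have $\theta(x_{J(j)})=1$. Also $(\alpha,\theta^\vee)\in\{0,1\}$ for all positive $\alpha\ne\theta$. Hence our coefficient is multiplied by

$$
-\exp i\Big[\Big(\sum_{\alpha>0}\varphi_\alpha(u'_\alpha)\alpha-v',\ \theta^\vee\Big)-\varphi_\theta(u'_\theta)\Big].
$$

By (3) and equivariance, the scalar product lies in $2\pi\mathbb Z$. Since $\bar\alpha_0=-\theta$, the claim follows. So the Heckman–Opdam theorem applies to $\Psi_j$.

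*Gluing.* Choose a smooth partition of unity $\chi_0,\dots,\chi_n$ on $\bar A$, independent of $L$, with $\alpha_j\geq c_0>0$ on the support of $\chi_j$. Let $x_0$ lie in the supports of $\chi_j$ and $\chi_{j'}$. Put $J=J(j)\cap J(j')$ and

$$
d=\prod_{\beta\in R_J}\tanh^{k_\beta}(L\beta/2),\qquad f=(\Psi_j-\Psi_{j'})/d .
$$

The function $f$ is holomorphic and $W_J$-invariant on the $W_J$-orbit of a complex ball of radius $c/L$ about $x_0$. On this orbit $\mathrm{Re}\,\beta\ge c_0/2$ for all $\beta\in\widehat R_+\setminus R_J$. Move a point of the ball by $W_J$ so that its real part lies in $\bar A$. In $\Psi_j-\Psi_{j'}$ only terms with $\gamma$ involving $\alpha_j$ or $\alpha_{j'}$ survive. So (4) gives, on the ball,

$$
|f(x)|\le Ce^{-cL}\prod_{\beta\in R_J}\big(1+|L\,\mathrm{Re}\,\beta(x)|^{-1}\big)^{C}.
$$

The function $\log|f|$ is subharmonic, and the logarithm of the product has uniformly bounded averages over balls of radius comparable to $1/L$. Therefore $|f|\le Ce^{-cL}$ on the ball of half the radius. Since $k_\beta\ge1$, both $d$ and $\nabla d/L$ are bounded on $A$. By Cauchy's estimate, $\Psi_j-\Psi_{j'}$ and its gradient are $O(e^{-cL})$ on the common support. Taking $J=J(j)$, the same argument shows that $\Psi_j/d$ and its gradient divided by $L$ are bounded on the support of $\chi_j$.

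Hence $\Psi=\sum\chi_j\Psi_j$ is uniformly bounded, Lipschitz, and zero on $\partial A$. On the support of $\chi_j$, the terms of (2) omitted in the equation for $\Psi_j$ are $O(e^{-cL})$. The terms with derivatives of the $\chi_j$ involve only differences $\Psi_j-\Psi_{j'}$. So $\Psi$ lies in the domain of $K_L$, and

$$
\|(K_L-\varepsilon_\lambda)\Psi\|=O(e^{-cL}).
$$

As $L\to\infty$, $\Psi$ tends in $L^2(A)$ to $\sum_w\mathrm{sgn}(w)e^{2\pi i(w(\lambda+\rho),x)}$. These limits form an orthogonal eigenbasis of the Dirichlet Laplacian on $A$, with eigenvalues $\varepsilon_\lambda(0)$.

*Counting.* Fix a cutoff that is not a Dirichlet eigenvalue, and group the weights below it according to the germ $\varepsilon_\lambda$. Distinct germs differ by at least a power of $1/L$. A group of $r$ weights gives at least $r$ eigenvalues of $K_L$ exponentially close to its germ. Since $K_L\ge-\Delta$, the minimax principle shows that there are no other eigenvalues below the cutoff.

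Finally, $L/\sinh(L\beta/2)$ decreases with $L$, so every level is non-increasing in $L$. It therefore stays below some cutoff, and by continuity it eventually stays in one cluster. ∎

To transfer differential equations from $e_\lambda$ to $\varepsilon_\lambda$ we must control derivatives. Avoided crossings inside a cluster may prevent this at a given $L$, but not at all nearby complex points.

**Lemma 3.** *For $d,m\geq 1$ there is a constant $C$ with the following property. Let $F_1,\dots,F_l$ be non-constant monic polynomials of total degree $d$, with coefficients holomorphic in $|z|<1$ and roots of modulus at most $1$. Then near some point $z_0$ all the roots are holomorphic, and their derivatives of order at most $m$ at $z_0$ are bounded by $C$.*

*Proof.* We use descending induction on $l$. The case $l=d$ is Cauchy's estimate. Subtract from the roots of each $F_j$ their mean, whose derivatives are bounded for $|z|\le3/4$. Let $\mu(t)\le2$ be the largest modulus of a centered root for $|z|\le t$. We may assume $\mu(1/4)>0$, since otherwise all centered roots vanish identically.

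Put $t_0=1/4$ and $t_{j+1}=t_j+c\,\mu(t_j)^{1/m}$, with $c=c(m)$ small. As long as $\mu$ more than doubles at each step, the steps are dominated by a geometric series with sum less than $1/2$. So for some $j$ we have $t_{j+1}<3/4$ and $\mu(t_{j+1})\le2\mu$, where $\mu=\mu(t_j)$. Let this value be attained at $z_1$, with $|z_1|\le t_j$.

Substitute $z=z_1+c\mu^{1/m}\zeta$ and divide the centered roots by $2\mu$. They are now bounded by $1$ for $|\zeta|<1$. At $\zeta=0$, one polynomial has a root of modulus $1/2$, while its roots sum to zero. So they split into two groups at distance at least $1/(2d)$. By Cauchy's estimate for the coefficients and continuity of roots, this polynomial factors on a disc $|\zeta|<\delta(d)$.

Apply the induction hypothesis on that disc. Undoing the substitutions multiplies a derivative of order $p\le m$ by $2(c\delta)^{-p}\mu^{1-p/m}$, which is bounded. ∎

**Proposition 4.** *A polynomial differential relation between levels $e_{\lambda_1},\dots,e_{\lambda_r}$ is also satisfied by $\varepsilon_{\lambda_1},\dots,\varepsilon_{\lambda_r}$.*

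*Proof.* The family $K_z$ is holomorphic for $\mathrm{Re}\,z>0$, and (2) gives $\|\partial_zK_z\|=O(L)$ for $|z-L|\le1$. By Proposition 2, each cluster involved is at distance at least $L^{-N}$ from the rest of the spectrum, for some $N$. So its Riesz projection is holomorphic in the disc $|z-L|<L^{-N-2}$.

Consider the characteristic polynomial of $K_z-\varepsilon_\lambda(1/z)$ on the range of this projection. Its non-leading coefficients are bounded in the disc, and are $O(e^{-cL})$ on the real diameter. By the two-constants theorem they are exponentially small on the disc of half the radius, and so are the roots.

By Lemma 3, there is a point $z_L$ in this disc at which all the roots, for all the clusters, have exponentially small derivatives up to the order of the relation. Continue the relation to $z_L$, avoiding the discrete set of branch points. We find that its left side, evaluated on the $\varepsilon_{\lambda_j}$, is exponentially small at $z_L$. This function is meromorphic at $z=\infty$, so it vanishes identically. ∎

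By Proposition 4 and Lemma 1, any relation between levels passes to the Bethe energies near $s=+\infty$. There we replace the phase by its two lateral Borel sums. For large $|z|$ with $|\arg z|<\pi$ define

$$
\Omega(z)=\log\frac{\Gamma(z)\Gamma(1+z)}{\Gamma(k+z)\Gamma(1-k+z)}=O(1/z),\qquad \varphi^\pm(u)=\pi(k-1)\mp i\,\Omega(\mp iu).
$$

The reflection formula for $\Gamma$ shows that $\varphi-\varphi^\pm$ is exponentially small in sectors about the positive axis. It also gives, in sectors about both real half-axes,

$$
\varphi^+-\varphi^-=-i\sigma,\qquad \sigma(u)=\log\Big(1+\frac{\sin^2\pi k}{\sinh^2\pi u}\Big). \tag{5}
$$

For $\mathrm{Re}\,u>0$,

$$
\sigma(u)=\sum_{l\ge1}\frac{4\sin^2\pi kl}{l}\,e^{-2\pi lu}. \tag{6}
$$

Let $S^+$ be the sector $-\pi/4<\arg s<5\pi/4$, with $|s|$ large, and let $S^-$ be its conjugate. Call $(f^+,f^-)$ a *pair* if $f^\pm$ are holomorphic on $S^\pm$, grow polynomially, and differ by exponentially small terms on both overlaps. All estimates are meant on closed subsectors.

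By the Ramis–Sibuya theorem, the members of a pair have a common Gevrey-1 expansion in $\mathbb C((1/s))$. The sectors have opening greater than $\pi$, so by Watson's lemma both members vanish if this expansion is zero [18]. Let $\mathcal A$ be the differential ring of the members $f^-$ of pairs. A non-zero element of $\mathcal A$ is asymptotic to a non-zero multiple of a power of $s$. This gives the following separation principle.

**(S)** *Suppose that the zero function has, as $s\to+\infty$, an asymptotic expansion $\sum_\omega e^{-\omega s}f_\omega$, where $f_\omega\in\mathcal A$ and the real exponents $\omega$ increase to infinity. Then all $f_\omega=0$.*

With $\varphi_\alpha^\pm$ in place of $\varphi_\alpha$, equation (3) has a solution $v_\lambda^\pm=a_\lambda+O(1/s)$ on $S^\pm$, by contraction. By (5) these solutions form a pair. Near the positive axis they are exponentially close to $v^\infty_\lambda$, with all derivatives. Hence they have real expansions and satisfy every polynomial differential relation that the $v_\lambda^\infty$ do.

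Near the positive axis, let $v_\lambda(s;t)$ solve (3) with the phases $\varphi^-_\alpha-it\sigma_\alpha$, $0\le t\le1$. It interpolates between $v_\lambda^-$ and $v^+_\lambda$. From now on a prime on $v$ or $u$ denotes $\partial_s$, and a dot denotes $\partial_t$. Let $M$ be the symmetric matrix

$$
M\xi=\xi-s\sum_{\alpha>0}\varphi_\alpha'(u_\alpha)(\xi,\alpha^\vee)\,\alpha ,
$$

formed with the current phases. It tends to the identity as $s\to\infty$. Differentiating (3), we get

$$
M(sv)'=v,\qquad M\dot v=-i\sum_{\alpha>0}\sigma_\alpha(u_\alpha)\,\alpha . \tag{7}
$$

Hence the energy $\varepsilon=(v,v)$ satisfies

$$
\dot\varepsilon=2\big((sv)',M\dot v\big)=-i\sum_{\alpha>0}|\alpha|^2\,u_\alpha'\,\sigma_\alpha(u_\alpha). \tag{8}
$$

**Lemma 5.** *Let $F$ be a polynomial in $s$, finitely many $v_\lambda(s;t)$ and their $s$-derivatives. If $F=0$ at $t=0$, then $\dot F=0$ at $t=0$.*

*Proof.* Let $\mathcal D$ be the polynomial ring on formal symbols for the following functions:

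- $s$, the coordinates of $v_\lambda$, $(\det M_\lambda)^{-1}$ and $\varphi^{(j)}_\alpha(u_{\lambda\alpha})$ with $j\ge1$, all of weight $0$;
- $y_{\lambda\alpha}=e^{-2\pi u_{\lambda\alpha}}$, of weight $2\pi(a_\lambda,\alpha^\vee)>0$.

Let $\mathrm{ev}_t$ substitute the actual functions for the symbols. If $f$ is homogeneous of weight $\omega$, then $\mathrm{ev}_tf=O(s^Ce^{-\omega s})$ uniformly in $t$. Also, $e^{\omega s}\mathrm{ev}_1f$ and $e^{\omega s}\mathrm{ev}_0f$ form a pair. By (7), $F=\mathrm{ev}_tf_0$ for some $f_0$ of weight $0$ that does not depend on $t$.

By (7) and the chain rule, the $t$-derivative of each generator is a polynomial in the generators and in the series $\sigma_\alpha^{(j)}(u_{\lambda\alpha})$. Every term of it contains one such series. Expand these series in the $y_{\lambda\alpha}$ by (6). This defines a derivation $X=\sum_{\omega>0}X_\omega$ of the completion of $\mathcal D$, where $X_\omega$ raises the weight by $\omega$ and the set of weights is discrete. It satisfies $\partial_t^m\,\mathrm{ev}_tf=\mathrm{ev}_tX^mf$, with convergent series on the right.

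Taylor's formula in $t$, with remainder, now gives the asymptotic expansion

$$
\mathrm{ev}_1f\sim\sum_{\omega\geq 0}\mathrm{ev}_0\big((e^X)_\omega f\big). \tag{9}
$$

Let $I$ be the span of the homogeneous $f$ with $\mathrm{ev}_0f=0$. For such $f$ we also have $\mathrm{ev}_1f=0$, because the two members of a pair vanish together. By (9) and (S), every component $(e^X)_\omega$ preserves $I$. Since $X=\log e^X$, each $X_\omega$ is a finite polynomial in these components, so it preserves $I$ too. Thus $\dot F=\sum_\omega\mathrm{ev}_0(X_\omega f_0)=0$ at $t=0$. ∎

From here on all functions are taken at $t=0$.

**Lemma 6.** *Let $U$ be a finite set of distinct elements $u=b_us+O(1)$ of $\mathcal A$, with real expansions and $b_u>0$. For each $u$, let $\sigma_u$ be a non-empty combination, with positive coefficients, of functions (6) with non-integer real $k$. Then the functions $\sigma_u^{(j)}(u)$, $u\in U$, $j\ge0$, are linearly independent over $\mathcal A$.*

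*Proof.* Write $\sigma_u(z)=\sum_l\kappa_{u,l}e^{-2\pi lz}$. A linear relation takes the form

$$
\sum_{u}\sum_{l\ge1}Q_u(l)\,\kappa_{u,l}\,e^{-2\pi lu}=0,
$$

where the $Q_u$ are polynomials with coefficients in $\mathcal A$. Discard the $u$ with $Q_u=0$, and suppose that some remain. Let $b$ be the least remaining $b_u$. Let $N$ be a common multiple of the numerators of those ratios $b_u/b$ which are rational.

If $l\equiv1 \pmod N$, then $lb$ is not an integer multiple of any $b_u>b$. So (S) gives

$$
\sum_{u:\ b_u=b}Q_u(l)\,\kappa_{u,l}\,e^{-2\pi lu}=0\qquad\text{for all } l\equiv1 \pmod N .
$$

Fix a large real $s$ at which none of these polynomials is zero. The expansions of the $u$ are real and distinct, so we may assume that the numbers $\mathrm{Re}\,u(s)$ are distinct. Take the $u$ for which this number is least. The identity then forces $\kappa_{u,l}$ to decay exponentially along the progression.

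But $l\kappa_{u,l}$ is a positive combination of terms $\sin^2\pi kl$. By simultaneous Diophantine approximation it exceeds $\kappa_{u,1}/2>0$ for infinitely many $l$ in the progression. This is a contradiction. ∎

*Proof of (iii)$\Rightarrow$(i) in Theorem 1.* Suppose that some $k_\alpha$ is not an integer and that $e_\lambda$ is differentially algebraic. Then $\varepsilon=(v_\lambda^-,v^-_\lambda)$ satisfies an algebraic differential equation. Choose one of least total degree in $\varepsilon,\varepsilon',\dots$. By minimality, its linearization $\mathcal L=\sum_{j\le m}P_j\partial_s^j$ along $\varepsilon$ is a non-zero operator. Here $P_j\in\mathcal A$ and $P_m\ne0$.

By Lemma 5, $\mathcal L\dot\varepsilon=0$. In (8) drop the roots with integer $k_\alpha$, for which $\sigma_\alpha=0$, and collect those with equal $u_\alpha$. We obtain

$$
\sum_u\mathcal L\big(u'\,\sigma_u(u)\big)=0 .
$$

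The coefficient of $\sigma_u^{(m)}(u)$ is $P_m(u')^{m+1}\ne0$. This contradicts Lemma 6. ∎

*Proof of Theorem 2.* Normalize $|\alpha|^2=2$. There is now a single function $\sigma$. We first show:

> If $u_{\lambda\alpha}=u_{\mu\beta}$, with $\alpha$ simple and $\beta$ positive, then $\lambda$ and $\mu$ are related by a diagram automorphism.

For a function $u$, let $C_{\lambda u}$ be the sum of the positive roots $\gamma$ with $u_{\lambda\gamma}=u$. Consider any equality $u_{\lambda\alpha}=u_{\mu\beta}$ with $\alpha,\beta$ positive; we allow $\lambda=\mu$. Lemma 5 and (7) give

$$
\sum_u\Big[(M_\lambda^{-1}C_{\lambda u},\alpha)-(M_\mu^{-1}C_{\mu u},\beta)\Big]\sigma(u)=0 .
$$

By Lemma 6 each bracket vanishes. Letting $s\to\infty$, we get

$$
(C_{\lambda u},\alpha)=(C_{\mu u},\beta)\qquad\text{for all }u. \tag{10}
$$

Summing over $u$ gives $(\rho,\alpha)=(\rho,\beta)$. So if one of the two roots is simple, the other is too.

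Take two copies of the Dynkin diagram, and color the node $\alpha_j$ by $u_{\lambda\alpha_j}$ in the first and by $u_{\mu\alpha_j}$ in the second. By (10), nodes of the same color have the same number of neighbors of each color. Both diagrams are trees. Starting from $\alpha\mapsto\beta$ and matching neighbors successively, we obtain a color-preserving isomorphism. The leading terms of the colors show that it carries $a_\lambda$ to $a_\mu$, and hence $\lambda$ to $\mu$. This proves the claim.

Now suppose there is a differential relation between levels with inequivalent labels. Pass to the Bethe energies, and take a relation of least total degree. Its linearization is $\sum_\lambda\mathcal L_\lambda\dot\varepsilon_\lambda=0$, with $\mathcal L_{\lambda_0}\ne0$ for some $\lambda_0$. By (8) and Lemma 6, for each $u$ we have $\sum_\lambda n_{\lambda u}\mathcal L_\lambda=0$, where $n_{\lambda u}$ counts the positive roots with $u_{\lambda\gamma}=u$. For $u=u_{\lambda_0\alpha_1}$, the claim shows that only $\lambda_0$ contributes. This is a contradiction. ∎

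Let us turn to the integer couplings, for which $\sigma=0$ and $e^{i\varphi_\alpha}$ is a rational function.

*Proof of the last assertion of Theorem 1.* Suppose that $e_\lambda$ is algebraic over $\mathbb F$ and that some $k_\alpha>1$. By what has been proved, all $k_\alpha$ are integers. Each $G_j(\tau)$ is a polynomial in $1/s$ and the series $G_2,G_4,G_6$ at $-1/\tau$. These are convergent power series in $e^{-L}$. Take the lowest power of $e^{-L}$ in the equation for $e_\lambda$, and use Proposition 2. We get a non-zero polynomial $P$ such that $P(s,q,\varepsilon_\lambda(s))$ is exponentially small as $s\to+0$. Since $q=e^{-4\pi^2s}$, this function is holomorphic at $0$, and so it vanishes.

Choose among the functions $i(v_\lambda,\alpha_j^\vee)$ a basis $z_1,\dots,z_r$ of their rational span modulo constants. By (3), $(v_\lambda'(0),v_\lambda(0))>0$, so $r\ge1$. The function $z_0=-4\pi^2s$ is independent of the $z_j$ modulo constants, by Lemma 1 and the boundedness of $v_\lambda^\infty$. Ax's theorem [19] states that in this situation the $z_j$ and $e^{z_j}$, $0\le j\le r$, generate a field of transcendence degree at least $r+2$ over $\mathbb C$.

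By (3), this field lies in $\mathbb C(s,q,v_\lambda)$. The vector $v_\lambda$ stays in a real affine subspace of dimension $r$, on which $(v,v)$ is not constant. So $P=0$ is a non-trivial relation, and the transcendence degree is at most $r+1$. This is a contradiction. ∎

*Proof of (ii)$\Rightarrow$(iii).* We use a desingularization argument familiar from the theory of Noetherian functions [20]. Let $\mathcal R$ be the countable ring generated over $\mathbb Q$ by the coordinates, the $f_j$ and all their derivatives. Let $p$ be a solution of the Bethe equations, and let $\mathfrak p$ be the ideal of elements of $\mathcal R$ vanishing at $p$.

Choose a maximal set $h_1,\dots,h_r\in\mathfrak p$ with independent differentials at $p$, and a Jacobian minor that is non-zero there. Let $Z$ be the connected component through $p$ of the manifold on which all $h_j$ vanish and this minor does not. Cramer's rule gives vector fields with coefficients in $\mathcal R$ which annihilate the $h_j$ and span $TZ$. By maximality they preserve $\mathfrak p$. Hence every element of $\mathfrak p$ vanishes on $Z$ to infinite order at $p$, and so vanishes identically on $Z$.

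In particular, $Z$ consists of solutions. Also, if $d\tau|_Z$ vanishes at $p$, then $\tau$ is constant on $Z$. Only countably many manifolds $Z$ arise in this way. So by property 3, one of them contains solutions with $E=E(\tau)$ and $d\tau|_Z\neq0$ for uncountably many $\tau$.

By property 2, $d\tau\wedge dE=0$ on $Z$. Hence, where $d\tau\ne0$, the coordinate $E$ is locally a holomorphic function of $\tau$. On some coordinate neighborhood this function agrees with the level at uncountably many points, so it is the level. Choose a vector field $\xi$ tangent to $Z$, with coefficients in the fraction field of $\mathcal R|_Z$ and with $\xi\tau=1$. All derivatives $E^{(j)}=\xi^jE$ lie in this field, which has finite transcendence degree by property 1. ∎

*Proof of (i)$\Rightarrow$(ii).* The free case is trivial, so assume that some $k_\alpha>1$. We first replace the alcove by a torus on which the potential is smooth. Let $Q^\vee$ be the coroot lattice, and take a regular $y\in V$ with $|\alpha(y)|<\mathrm{Im}\,\tau$ for all roots. On $T_y=(V+iy)/Q^\vee$ the operator (1) is $-\Delta$ plus a bounded function, so its spectrum is discrete. We claim that this spectrum contains every eigenvalue of $\mathcal H$ on $A$.

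Write $\mathcal H=\mathcal H_0+Y$, where $\mathcal H_0$ has the potential $\sum g_\alpha\pi^2/\sin^2\pi\alpha(x)$. The function $Y$ is periodic, $W$-invariant and holomorphic for $|\mathrm{Im}\,\alpha(x)|<\mathrm{Im}\,\tau$. Let $\mathcal Q$ consist of the products of $\prod_{\alpha>0}\sin^{k_\alpha}\pi\alpha(x)$ with $W$-invariant $Q^\vee$-periodic trigonometric polynomials. This space is dense in $L^2(A)$. By the usual triangularity of the Sutherland operator [17], it is a union of finite-dimensional $\mathcal H_0$-invariant subspaces.

Let $\mathcal Q_y$ be the closure of $\mathcal Q$ in $L^2(T_y)$. The moduli of the Fourier coefficients of an element of $\mathcal Q$ are constant on $W$-orbits. So restriction to $A$ extends to a bounded map $\iota:\mathcal Q_y\to L^2(A)$ with dense range. For $z\ll0$, the operators $(\mathcal H_0-z)^{-1}$ and $Y$ preserve $\mathcal Q_y$ and are intertwined by $\iota$. By the Neumann series, the same holds for the compact operator $(\mathcal H-z)^{-1}$. If $\Psi$ is an eigenfunction on $A$, then $\iota^*\Psi\neq 0$ is an eigenvector of the adjoint of this operator on $\mathcal Q_y$. This proves the claim.

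We now use two known results. The operator (1) belongs to a commutative family of $n$ differential operators with elliptic coefficients, whose symbols are the basic invariants of $W$ [21]. For integer couplings and any eigenvalues, the joint eigenfunctions of this family form a finite-dimensional space. They are meromorphic on $V_{\mathbb C}$, with poles of order at most $k_\alpha-1$ on the hyperplanes $\alpha(x)\in\mathbb Z+\tau\mathbb Z$ and nowhere else [5, §3].

The eigenspace of $E(\tau)$ on $T_y$ is finite-dimensional and consists of analytic functions, so it contains a joint eigenfunction. The translations by $\tau Q^\vee$ act on the $Q^\vee$-periodic joint eigenfunctions with the same eigenvalues. Let $\psi$ be a common eigenvector of these translations.

Fix an integer $N\geq\max k_\alpha$, and put $b(\xi,\eta)=2N\sum_{\alpha>0}\alpha(\xi)\alpha(\eta)$. The product of $\psi$ with $\prod_{\alpha>0}\vartheta_1(\alpha(x))^{2N}$ is entire. Up to a shift of the argument, which absorbs the multipliers of $\psi$, it is a theta function for the form $b$. Thus

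$$
\psi=\frac{\sum_\mu c_\mu\,\vartheta_\mu(x+w,\tau)}{\prod_{\alpha>0}\vartheta_1(\alpha(x))^{2N}},\qquad \vartheta_\mu(x,\tau)=\sum_{\nu\in\mu+Q^\vee}e^{\pi i\tau b(\nu,\nu)+2\pi i\,b(\nu,x)}, \tag{11}
$$

for some $w\in V_{\mathbb C}$ and $(c_\mu)\ne0$. Here $\mu$ runs over the finitely many classes of the $b$-dual lattice modulo $Q^\vee$.

Substitute (11) into $(\mathcal H-E)\psi=0$, clear the denominators, and take the Taylor coefficients at $x=0$. This gives countably many equations in $(\tau,E,w,c_\mu)$. Property 3 has just been proved. Property 2 holds because each solution gives an eigenfunction on $T_y$.

For property 1, pass to an orthogonal sublattice of finite index. Each $\vartheta_\mu$ then becomes a polynomial in exponentials and Jacobi theta functions of linear arguments. The derivatives of these generate a field of finite transcendence degree, by the Weierstrass, heat and Ramanujan equations. This completes the proof of Theorem 1. ∎

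In summary, the repulsive elliptic models fall into three classes, and all levels of a given model belong to the same class.

| Couplings | Energy levels as functions of $\tau$ |
|---|---|
| all $k_\alpha=1$ | constant |
| all integers, some $k_\alpha>1$ | transcendental over $\mathbb F$, given by a finite Bethe ansatz |
| some $k_\alpha\notin\mathbb Z$ | satisfy no algebraic differential equation |

In particular, no bound-state energy of an interacting model is an eigenvalue of a finite matrix with entries algebraic over $\mathbb F$, as the energies of [6] are. This applies to the $A_2$ and $G_2$ models also at their repulsive quasi-exactly-solvable couplings.

Theorem 2 has a consequence for degeneracies. In the simply-laced models at non-integer coupling, and for all but countably many $\tau$, two levels can coincide only if their labels are related by a diagram automorphism. For $N$ particles the multiplicities in the center-of-mass frame are then at most two. The accidental degeneracies of the Sutherland model are all removed.

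For $A_1$ the model is the Lamé operator, and Theorem 1 says that Hermite's integer indices are the only ones with a finite solution of the repulsive Dirichlet problem. There, equation (3) can be solved for $s$ as a function of $u_\alpha$, and the obstruction reduces to a Hölder-type statement about $\varphi$. Two cases are not covered here. One is the attractive range $0<k_\alpha<1$, where the eigenvalue count in Proposition 2 needs a different argument. The other is the $BC_n$ Inozemtsev model, where normalizable algebraic states do occur.
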